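\documentclass[10pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\GW}[2]{\langle #1\rangle_{#2}}
\newcommand{\GS}[2]{\langle\!\langle #1\rangle\!\rangle_{#2}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{A differential equation for the Gromov--Witten invariants of $[\Sym^2\PP^2]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wise related the genus zero Gromov--Witten invariants of $[\Sym^2\PP^2]$ to the
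numbers of hyperelliptic plane curves through general points, and proved the crepant
resolution conjecture for $[\Sym^2\PP^2]$ and $\Hilb_2\PP^2$. We give short proofs of
both theorems. Two instances of the WDVV equations show that a series of degree one
invariants satisfies $x''+x=2$. This series determines the contributions of contracted
components to the enumerative problem, and it determines the genus zero invariants of
both spaces. No Hodge integral is needed as input.
\end{abstract}

\tableofcontents

\section{Introduction}

Graber~\cite{G} counted hyperelliptic plane curves by regarding them as rational curves
in $Y=\Hilb_2\PP^2$. Wise~\cite{W} counted them again using the stack
\[
  X=[\Sym^2\PP^2]=[(\PP^2\times\PP^2)/S_2],
\]
and showed that the two Gromov--Witten theories are related as the crepant resolution
conjecture predicts. His proofs draw on three separate computations: a Hodge integral
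evaluated in the companion paper~\cite{W2}, the hyperelliptic $\lambda_g\lambda_{g-1}$
integral of Faber and Pandharipande~\cite{FP}, and Graber's calculation of the quantum
cohomology of $Y$. We replace all three with the equation $x''+x=2$ and a first
integral of it. The numerical input consists of three counts of lines, with answers
$2$, $1$ and $1$. We work over $\CC$.

Section~\ref{basic} fixes notation. In Section~\ref{moduli} we show that a
hyperelliptic curve satisfying general incidence conditions contributes one factor of a
universal power series $s(u)$ for each of its branch points. We do not compute $s$
there. In Section~\ref{enum} the case of a line shows that $x=s^2$ is a series of
degree one invariants. The WDVV equations give $x''+x=2$, so $s=2\sin(u/2)$, and Wise's
first theorem follows.

\begin{mainthm}[Wise]\label{main1}
Let $d\ge1$ and $g\ge0$. Write $E(d,g)$ for the number of hyperelliptic plane curves of
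degree $d$ and genus $g$ through $3d+1$ general points, and $J(d,g)$ for the
Gromov--Witten invariant of $X$ with these incidence conditions and $2g+2$ orbifold
markings. Then
\[
  J(d,g)=\sum_{\mathbf h}\Bigl(-\frac14\Bigr)^{g-g(\mathbf h)}
         (2g(\mathbf h)+2)!\,E(d,g(\mathbf h)),
\]
where $\mathbf h$ runs over the partitions of $\{1,\dots,2g+2\}$ into parts of odd
size, and $2g(\mathbf h)+2$ is the number of parts.
\end{mainthm}

Here a hyperelliptic plane curve of genus $g$ is an integral curve of geometric genus
$g$, together with an involution of its normalization having quotient $\PP^1$. The
involution is unique when $g\ge2$.

Section~\ref{calc} shows that $x$ determines every genus zero invariant. The argument
uses only formal properties that $X$ shares with $Y$. In Section~\ref{crc} we solve the
same differential equation on $Y$ and obtain Wise's second theorem, stated in full as
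Theorem~\ref{crc-precise}.

\begin{mainthm}[Wise]\label{main2}
The pair $[\Sym^2\PP^2]$, $\Hilb_2\PP^2$ satisfies the crepant resolution conjecture of
Bryan and Graber~\cite{BG}.
\end{mainthm}

\subsection{Attributions}

The reduction to comb curves, the rigidity of their nodes and the form of their
obstruction bundle are due to Wise~\cite{W}, following Graber~\cite{G}.
Section~\ref{moduli} keeps that outline and proves each step more briefly, working on
the double cover. Both authors also find an excess contribution from a test case. Graber
uses a blow-up of the plane, and Wise~\cite{W2} applies WDVV on $\PP(1,1,2)$. The latter
is the closest precedent for Section~\ref{ode}. Our test case lies in $X$ itself, so no
second moduli space has to be analyzed, and the same equations then serve for $Y$. The
substitution $2\sin(u/2)$ appears in work of Rose~\cite{Ro}. Hurwitz--Hodge integrals
are obtained from WDVV in~\cite{BGP}, and Gillam~\cite{Gi} uses WDVV to verify another
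case of the crepant resolution conjecture. Section~\ref{recon} is the reconstruction
argument of Kontsevich and Manin~\cite{KM}, with the twisted divisor acting as a
derivative as in~\cite{BG}.

The proofs assume the foundations of Gromov--Witten theory, Kleiman's transversality
theorem and the classical geometry of $Y$. They use no result of \cite{W} or \cite{W2},
and no invariant computed in~\cite{G}.

\section{Basic facts about $X$ and its invariants}\label{basic}

\subsection{Orbifold cohomology}

Let $S=\Sym^2\PP^2$ be the coarse space of $X$ and $\Delta\cong\PP^2$ its diagonal. Let
$H$ be the orbifold cohomology of $X$ with complex coefficients, graded by complex
degree; it coincides with the orbifold Chow group. The untwisted sector consists of the
symmetric elements of $\CC[h_1,h_2]/(h_1^3,h_2^3)$. It has the basis
\[
  1,\quad \alpha=h_1+h_2,\quad A=2h_1h_2,\quad B=h_1^2+h_2^2,\quad
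  \ell=h_1^2h_2+h_1h_2^2,\quad P=2h_1^2h_2^2 .
\]
The classes $A$, $B$, $P$ are the push-forwards along $\PP^2\times\PP^2\to X$ of
$\text{line}\times\text{line}$, $\text{point}\times\PP^2$ and
$\text{point}\times\text{point}$. The twisted sector is $H^*(\Delta)=\CC[h]/(h^3)$. It
has the basis $\gamma_j=h^j$ for $j=0,1,2$, where $\gamma_j$ has degree $j+1$. We put
$\gamma=\gamma_0$. An untwisted class $a(h_1,h_2)$ acts on the twisted sector through
its restriction $a(h,h)$.

The Poincar\'e pairing is $\frac12\int_{\PP^2\times\PP^2}$ on the first sector and
$\frac12\int_{\PP^2}$ on the second. Its nonzero values on the basis are
\[
  (1,P)=(\alpha,\ell)=(B,B)=1,\qquad (A,A)=2,\qquad
  (\gamma,\gamma_2)=(\gamma_1,\gamma_1)=\tfrac12 .
\]

\subsection{Formal properties}

Let $\GW{\phi_1,\dots,\phi_n}{d}$ denote the genus zero invariants of $X$
\cite{AV,AGV}, with degree measured by $\alpha$. In this notation
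$J(d,g)=\GW{B^{\otimes(3d+1)},\gamma^{\otimes(2g+2)}}{d}$. When $d>0$ or $n\ge3$, put
\[
  \GS{\phi_1,\dots,\phi_n}{d}
  =\sum_{m\ge0}\GW{\phi_1,\dots,\phi_n,\gamma^{\otimes m}}{d}\,\frac{u^m}{m!},
\]
and write a prime for $d/du$. These series have four properties.
\begin{itemize}
\item[(P1)] For homogeneous insertions, the series vanishes unless
  $\sum(\deg\phi_j-1)=3d+1$.
\item[(P2)] A further insertion of $1$ gives zero, one of $\alpha$ multiplies the
  series by $d$, and one of $\gamma$ differentiates it.
\item[(P3)] (WDVV) If $\xi_\nu$ and $\xi^\nu$ are dual bases of $H$, then
  \[
    \sum_{d_1+d_2=d}\ \sum_{I\subset\{1,\dots,n\}}\ \sum_\nu\
    \GS{a,b,\phi_I,\xi_\nu}{d_1}\GS{\xi^\nu,c,e,\phi_{I^c}}{d_2}
  \]
  is symmetric in $a,b,c,e$.
\item[(P4)] If $a$ is untwisted, then $\GS{a,b,c}{0}=(ab,c)$, and every degree zero
  series with four or more insertions, one of them $a$, vanishes.
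\end{itemize}
The first three restate the standard axioms~\cite{AGV} and the definition of the
series. For (P4), the three-point invariant $\GW{a,b,c}{0}$ is an integral over $X$ or
over $\PP^2\times BS_2$, and equals $(ab,c)$. If there are more markings, we may forget
the one carrying $a$. The curve maps to a single point of $S$, so the whole integrand is
pulled back along the forgetful map. The virtual class is pulled back too, and hence the
integral is zero.

To treat $X$ and $Y$ together, define a \emph{theory} to be a collection of symmetric
multilinear functions $\GS{\ }{d}$ on $H$ satisfying (P1)--(P4), with values in a field
$K\supset\CC$ that carries a $\CC$-linear derivation. We extend these functions
$K$-linearly. The theory of $X$ has $K=\CC((u))$.

\subsection{The degree zero product}

In any theory, define a product on $H\otimes K$ by $(a\circ b,c)=\GS{a,b,c}{0}$, and
set
\[
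  \kappa=\GS{\gamma,\gamma,\gamma_1}{0}.
\]
By (P1), a nonzero degree zero series whose insertions are all twisted basis elements
has one $\gamma_1$ and otherwise only $\gamma$. By (P2) it is $\kappa$ or a derivative
of $\kappa$. All other degree zero series are given by (P4). The pairing then yields the
following table, in which $\kappa$ is still unknown.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
 a&\alpha&\gamma&A&B&\gamma_1&\ell&\gamma_2&P\\ \hline
 \alpha\circ a&A+B&2\gamma_1&2\ell&\ell&2\gamma_2&P&0&0\\
 \gamma\circ a&2\gamma_1&\frac12A+B+2\kappa\gamma_1&2\gamma_2&2\gamma_2&
 \ell+2\kappa\gamma_2&0&\frac12P&0
\end{array}
\end{equation}

\section{Moduli of double covers}\label{moduli}

\subsection{Notation}

Pull a genus zero orbifold stable map to $X$ back to $\PP^2\times\PP^2$. The result is a
nodal curve $D$ with an involution $\sigma$ and a map $(f,f\sigma)$, where
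$f:D\to\PP^2$ has degree $d$. These data recover the stable map, whose source is
$[D/\sigma]$. The coarse quotient $C=D/\sigma$ is a tree of rational curves, and the
orbifold markings are the smooth fixed points of $\sigma$. We write $\pi:D\to C$ for the
quotient map and $T=T\PP^2$. Relative to the moduli of source curves, the tangent and
obstruction spaces are $H^0(D,f^*T)$ and $H^1(D,f^*T)$.

Call $(D,\sigma,f)$ a \emph{smooth cover} if $D$ is a smooth double cover of
$C\cong\PP^1$, the degree of $f$ is positive, and $f\sigma\ne f$. We allow
$D=\PP^1\amalg\PP^1$ and give it genus $-1$, so that $\sigma$ always has $2g(D)+2$ fixed
points.

Fix $d>0$. For $j=1,\dots,n$ let $W_j\subset\PP^2\times\PP^2$ be a product of two linear
subspaces, all $2n$ subspaces being general. Suppose that $W_j$ has codimension
$r_j\ge1$, with $\sum(r_j-1)=3d+1$. Let $Z_j\in H$ be the push-forward of $[W_j]$, and
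put $W=\prod W_j$. A \emph{solution} is an isomorphism class of smooth covers of degree
$d$ with points $z_1,\dots,z_n\in D$ such that $(f(z_j),f(\sigma z_j))\in W_j$ for all
$j$. The rest of this section proves the following.

\begin{theorem}\label{universal}
The solutions are finite in number. There is a series
$s(u)=\sum_{k\ge0}c_k\,u^{2k+1}/(2k+1)!$ with $c_0=1$, independent of $d$ and of the
$W_j$, such that
\[
  \GS{Z_1,\dots,Z_n}{d}=\sum_{\rm solutions}s(u)^{2g(D)+2}.
\]
\end{theorem}

\subsection{Smooth covers}

Call a smooth cover \emph{transverse} if $f(z)\ne f(\sigma z)$ whenever $z\ne\sigma z$,
and $df\neq0$ at every fixed point.

\begin{lemma}\label{smooth}
Every smooth cover has $H^1(D,f^*T)=0$. The smooth covers of degree $d$ form a smooth
stack of finite type and dimension $3d+1$, in which the non-transverse ones have
positive codimension.
\end{lemma}

\begin{proof}
Consider the rank four bundle $V=\pi_*f^*T$ on $\PP^1$. Vector fields on $\PP^2$ take
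arbitrary values at two distinct points, so global sections span the general fiber of
$V$. Hence $V$ is a sum of line bundles of nonnegative degree. It follows that
$H^1(V)=0$ and that global sections span \emph{every} fiber. Riemann--Roch gives
$h^0(V)=3d+2-2g(D)$. This is at least $4$, so the genus is bounded. The pairs
$(D,\sigma)$ form a smooth stack of dimension $2g(D)-1$, which gives smoothness and the
dimension.

Now fix $(D,\sigma)$ and vary $f$. The fibers of $V$ are the spaces of sections of
$f^*T$ over the scheme-theoretic fibers of $\pi$. So $f\mapsto(f(z),f(\sigma z))$ is a
submersion when $z\ne\sigma z$, and so is the map taking $f$ to its $1$-jet at a fixed
point. Transversality therefore fails at any one point of $D$ in codimension two, and
somewhere on $D$ in codimension at least one.
\end{proof}

Let $N$ be the stack of smooth covers of degree $d$ with $n$ arbitrary points
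$z_j\in D$. It is smooth of dimension $\sum r_j$, and it has an evaluation map to
$(\PP^2\times\PP^2)^n$, on which $\PGL_3^{2n}$ acts transitively. By Kleiman's
theorem~\cite{K}, the general translate $W$ is transverse to this map, and its preimage
avoids any prescribed locus of positive codimension in $N$. So the solutions are
finitely many reduced points, each with the following properties.
\begin{itemize}
\item[(a)] The cover is transverse.
\item[(b)] The points $\pi(z_j)$ are distinct and are not branch points.
\item[(c)] The solution has no nontrivial automorphism.
\item[(d)] If $D$ is connected and $f$ is birational onto its image, then each $f(z_j)$
  is a smooth point of the image.
\end{itemize}
For (c), note that a smooth cover has finitely many automorphisms, and that each
nontrivial one fixes only finitely many choices of $z_1$.

\subsection{A dimension estimate}

\begin{lemma}\label{dimension}
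Suppose that the image in $S$ of a stable map of degree $d$ meets the image of every
$W_j$. Then exactly one component of $C$ has positive degree, and the part of $D$ over
it is a smooth cover.
\end{lemma}

\begin{proof}
Consider the curves in $S$ that are images of components of degree $e>0$. Those not
contained in $\Delta$ come from smooth covers, so they depend on at most $3e+1$
parameters. Those in $\Delta$ are rational plane curves of degree at most $e/2$, so they
depend on at most $3e/2-1$.

The group $\PGL_3$ preserves these families. Its orbits on $S$ are $S\setminus\Delta$
and $\Delta$, of dimensions $4$ and $2$. Thus the curves through a given point off
$\Delta$ depend on at most $(3e+2)-4=3e-2$ parameters. A curve not in $\Delta$ meets
$\Delta$ in a finite set, so the curves through a given point of $\Delta$ depend on at
most $(3e+1)-2=3e-1$. Consequently the curves meeting a given irreducible curve $G$
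depend on at most $3e$ parameters, and on at most $3e-1$ if $G\not\subset\Delta$.

Take a stable map for which the conclusion fails. Order the images $G_1,\dots,G_k$ of
its components of positive degree $e_1,\dots,e_k$ so that each after the first meets an
earlier one. If $G_1\subset\Delta$, then each $G_j$ in turn contributes at most $3e_j$
parameters. Otherwise $k\ge2$, and the contributions are at most
$3e_1+1,\ 3e_2-1,\ 3e_3,\dots,3e_k$. In both cases the images of such maps depend on at
most $3d$ parameters.

Containing a given point imposes $r_j$ conditions on $W_j$, so meeting a given curve
imposes at least $r_j-1$. Since $\sum(r_j-1)>3d$, none of these images meets all of the
general $W_j$.
\end{proof}

\subsection{Comb curves}

Let $M$ be the stack of stable maps of degree $d$ with $m$ orbifold markings and $n$
ordinary markings, together with a lift $z_j\in D$ of each ordinary marking. It is the
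base change of the usual moduli stack along the \'etale map
$(\PP^2\times\PP^2)^n\to X^n$. By the projection formula,
$\GW{Z_1,\dots,Z_n,\gamma^{\otimes m}}{d}$ is the virtual degree of
$\Gamma=\ev^{-1}(W)\subset M$.

For $k\ge1$ let $\Hb_k$ be the stack of genus zero stable maps to $BS_2$ with $2k+2$
markings, all of them orbifold points. It is smooth and proper of dimension $2k-1$, and
it parameterizes connected double covers of arithmetic genus $k$. A \emph{comb} is built
from a solution $D_0$, its \emph{handle}, as follows. At some of the fixed points
$w\in D_0$, attach a \emph{tooth} $D_w\in\Hb_{k_w}$ by its first marking, and extend $f$
constantly over it. Put $k_w=0$ at the other fixed points. Finally, label the smooth
fixed points of the resulting curve by $1,\dots,m$.

\begin{lemma}\label{combs}
The points of $\Gamma$ are exactly the combs.
\end{lemma}

\begin{proof}
Combs plainly lie in $\Gamma$. Given a point of $\Gamma$, let $D_0\to C_0$ be the smooth
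cover provided by Lemma~\ref{dimension}. The rest of $C$ consists of contracted trees,
each attached at one point of $C_0$. If $z_j$ lies over such a tree, replace it by a
point of $D_0$ over the point of attachment with the same image in $\PP^2\times\PP^2$.
This makes $D_0$ a solution, so (a) and (b) apply.

A tree attached away from the branch points maps off $\Delta$ by (a), so it has no
orbifold marking. By (b) it has at most one ordinary marking, which contradicts
stability. Hence every tree is attached at a branch point. By (b) it carries no ordinary
marking, so its preimage is a tooth.
\end{proof}

\begin{lemma}\label{nodes}
No first-order deformation of a comb in $M$ smooths a node joining a tooth to the
handle.
\end{lemma}

\begin{proof}
Write the deformed node $w$ as $y_0y_1=\lambda\epsilon$, where $\epsilon^2=0$ and $y_0$,
$y_1$ are formal coordinates on the handle and the tooth. By (a) there is a local
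function $\zeta$ on $\PP^2$ that vanishes to order exactly one at $w$ on the handle. If
$f_\epsilon$ is the deformed map, then at the node
\[
  \zeta f_\epsilon=F(y_0)+\epsilon\,G(y_0,y_1),\qquad F(0)=0,\quad F'(0)\ne0 .
\]
On $D_w\setminus\{w\}$ we have $\zeta f=0$, so $\zeta f_\epsilon=\epsilon t$ for a
regular function $t$. Substituting $y_0=\lambda\epsilon/y_1$ gives
$t=\lambda F'(0)/y_1+G(0,y_1)$.

Suppose $\lambda\ne0$. Then $v=t-\sigma^*t$ is an odd function on $D_w$ with a simple
pole at $w$ and no other pole. Let $D'$ be the component of $D_w$ containing $w$. Each
subtree of $D_w/\sigma$ hanging from $D'/\sigma$ carries an orbifold marking, so its
preimage is connected and contains a fixed point. There $v$ is constant and odd, hence
zero. Also $v$ vanishes at the markings on $D'$ other than $w$. By stability, $v$ has at
least two zeros on $D'$. This is impossible for a function with just one simple pole.
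\end{proof}

\subsection{The contribution of a comb}

\begin{proof}[Proof of Theorem~\ref{universal}]
Fix a solution, and distribute the labels $1,\dots,m$ among its fixed points $w$ in sets
of odd sizes $2k_w+1$. Let $N'$ be a small \'etale neighborhood of the solution in $N$,
over which the fixed points are labelled. Gluing defines a map
\[
  N'\times\prod_{k_w>0}\Hb_{k_w}\longrightarrow M .
\]
By Lemma~\ref{nodes}, a first-order deformation of a comb splits uniquely into
deformations of the handle and of the teeth, on which the map remains constant. So gluing
is bijective on tangent spaces at the combs. Its source is smooth, so it is \'etale
there. Hence $M$ is smooth along $\Gamma$, and $\ev$ is transverse to $W$. By (c) and
Lemma~\ref{combs}, $\Gamma$ is the disjoint union of the products $\prod\Hb_{k_w}$, one
for each solution and each distribution of labels.

On a smooth moduli stack, the obstruction spaces form a vector bundle whose top Chern
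class is the virtual class \cite[Proposition~5.6]{BF}. Here that bundle is the cokernel
of the map from first-order deformations of the marked curve $(D,\sigma)$ to
$H^1(D,f^*T)$. We have $H^1(D_0,f^*T)=0$, and sections on $D_0$ extend constantly over
the teeth. Therefore
\[
  H^1(D,f^*T)=\bigoplus_{k_w>0}H^1(D_w,\cO)\otimes T_{f(w)} .
\]
For the same reasons, $f$ extends over every deformation that preserves the attaching
nodes. By Lemma~\ref{nodes} it extends over no other. So the image of the deformation
space is isomorphic to $\bigoplus T_wD_0\otimes T_wD_w$.

The handle is constant along $\prod\Hb_{k_w}$, so $T_{f(w)}$ and $T_wD_0$ are trivial
bundles there. Let $\mathbf E^\vee$ and $\mathbf T$ be the bundles on $\Hb_k$ with
fibers $H^1(D_w,\cO)$ and $T_wD_w$. The virtual degree of $\prod\Hb_{k_w}$ is then
$\prod_wc_{k_w}$, where
\[
  c_0=1,\qquad c_k=\int_{\Hb_k}\frac{c(\mathbf E^\vee)^2}{c(\mathbf T)}\quad(k\ge1).
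\]
We need only that $c_k$ depends on $k$ alone. Summing over $m$ and over the
distributions of labels, with weight $u^m/m!$, gives one factor $s(u)$ for each of the
$2g(D_0)+2$ fixed points.
\end{proof}

\section{Enumerative geometry}\label{enum}

From now on we abbreviate
\[
  [a,b]=\GS{a,b}{1},\qquad x=[A,P].
\]

\subsection{Two counts of lines}

\begin{lemma}\label{lines}
In the theory of $X$, we have $[B,P]=2$ and $x=s^2$.
\end{lemma}

\begin{proof}
A smooth cover of degree one is either a line with an involution, or the disjoint union
of a line and a contracted $\PP^1$. Represent $P$ by a general point $(p,p')$ and apply
Theorem~\ref{universal}.

The class $B$ requires the image to contain a third general point $r$. No line contains
all three points. So the cover is disconnected, its contracted component maps to $p$ or
$p'$, and its line joins the other of these to $r$. This gives two solutions of genus
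$-1$.

The class $A$ requires a conjugate pair with one point on each of two general lines
$\Lambda$, $\Lambda'$. A contracted component would have to map into both $\{p,p'\}$ and
$\Lambda\cup\Lambda'$, which is impossible. So $D$ is the line $pp'$. Exactly one
involution of it exchanges $p$ with $p'$ and $D\cap\Lambda$ with $D\cap\Lambda'$. This
gives one solution of genus $0$.
\end{proof}

\subsection{The differential equation}\label{ode}

In any theory, apply (P3) in degree one to $\alpha,a,\gamma,b$, with $a,b\in H$, and
exchange $a$ with $b$. One factor of each term has degree zero. Removing $\alpha$ and
$\gamma$ from the other factor by (P2) gives
\begin{equation}\label{wdvv}
  [\alpha a,b]'+[a,\gamma\circ b]=[a,\alpha b]'+[\gamma\circ a,b].
\end{equation}

\begin{proposition}\label{oscillator}
In any theory with $[B,P]=2$, we have $[\ell,\gamma_2]=\frac12x'$ and $x''+x=2$.
\end{proposition}

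\begin{proof}
Take $(a,b)=(A-2B,\ell)$ and then $(a,b)=(A-B,\gamma_2)$ in \eqref{wdvv}. By
\eqref{table}, the two equations are
\[
  0=x'-2[\gamma_2,\ell],\qquad [\ell,\gamma_2]'+\tfrac12(x-2)=0 .\qedhere
\]
\end{proof}

On $X$ we have $x=s^2$, so $x(0)=x'(0)=0$. Since $s$ begins with $u$, we conclude that
\begin{equation}\label{sine}
  x=2-2\cos u,\qquad s=2\sin\frac u2,\qquad c_k=\Bigl(-\frac14\Bigr)^k .
\end{equation}

\subsection{Curves through $3d+1$ points}

\begin{proof}[Proof of Theorem~\ref{main1}]
Take $W_j=p_j\times\PP^2$ for $3d+1$ general points $p_j$. We first show that in every
solution $D$ is connected and $f$ is birational onto its image.

A rational curve of degree $e$ passes through at most $3e-1$ of the points. If $D$ were
disconnected, its image would be two rational curves, or one rational curve and a point.
It would then contain at most $3d$ of the $p_j$.

Suppose next that $f(D)$ has degree $e<d$, and let $D'$ be its normalization. Take a
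function of degree two on $D$ and form its characteristic polynomial over $\CC(D')$. The
coefficients are not all constant, and their poles are bounded by the push-forward of a
divisor of degree two. So $D'$ has a nonconstant function of degree at most two, and
hence is a double cover of $\PP^1$. By Lemma~\ref{smooth}, such images depend on at most
$3e+1$ parameters, too few to pass through the $p_j$.

By (d), the points $z_j$ are determined by the cover. The solutions of genus $g'$
therefore correspond bijectively to the curves counted by $E(d,g')$. Now
Theorem~\ref{universal} and \eqref{sine} give
\[
  \sum_{g\ge0}J(d,g)\frac{u^{2g+2}}{(2g+2)!}
  =\sum_{g'\ge0}E(d,g')\Bigl(2\sin\frac u2\Bigr)^{2g'+2}.
\]
The coefficient of $u^{2g+2}/(2g+2)!$ in $s^{2g'+2}$ is a sum over the ordered
partitions of $\{1,\dots,2g+2\}$ into $2g'+2$ parts of odd sizes $2k_w+1$. Each has
weight $\prod(-\frac14)^{k_w}=(-\frac14)^{g-g'}$. Each unordered partition has
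$(2g'+2)!$ orderings, and the formula follows.
\end{proof}

\section{Calculating the remaining invariants}\label{calc}

\subsection{The two-point invariants and $\kappa$}

Consider any theory with $[B,P]=2$. By (P1), the only series of positive degree with at
most two insertions that can be nonzero are the $[a,b]$ with $\deg a+\deg b=6$. On basis
elements there are six, and we already have $[A,P]$, $[B,P]$ and $[\ell,\gamma_2]$. Five
more instances of \eqref{wdvv} give the other three, and $\kappa$ as well. Each row below
uses \eqref{table}, Proposition~\ref{oscillator} and the rows above it.
\begin{equation}\label{rest}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 (a,b)&\text{equation \eqref{wdvv}}&\text{consequence}\\ \hline
 (\alpha,P)&x'=2[\gamma_1,P]&[\gamma_1,P]=\frac12x'\\
 (A-2B,\gamma_2)&\frac12(x-4)=-2[\gamma_2,\gamma_2]&[\gamma_2,\gamma_2]=1-\frac14x\\
 (\gamma,P)&x''=\frac12x+2+\kappa x'&\kappa x'=-\frac32x\\
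 (\gamma_1,\ell)&x''=\frac12x''+[\ell,\ell]+\kappa x'&[\ell,\ell]=1+x\\
 (\gamma_1,\gamma_2)&-\frac12x'+\frac14x'=\frac12x'+\frac12\kappa(4-x)&
   \kappa(4-x)=-\frac32x'
\end{array}
\end{equation}
Eliminating $\kappa$ between the third and fifth rows gives the first integral
\begin{equation}\label{energy}
  (x')^2=x(4-x).
\end{equation}

\subsection{Reconstruction}\label{recon}

Let $R=\CC[q,q^{-1},(1-q)^{-1}]$, with the derivation $-iq\,d/dq$. The substitution
$q=-e^{-iu}$ embeds $R$ in $\CC[[u]]$ compatibly with the derivations. By \eqref{sine},
the theory of $X$ then has $x=q^{-1}+2+q$.

\begin{proposition}\label{unique}
Consider two theories whose fields contain $R$ as a differential subring. If both have
$[B,P]=2$ and $x=q^{-1}+2+q$, then all their values on $H$ lie in $R$, and the two
theories agree.
\end{proposition}

\begin{proof}
Call a value \emph{known} if it lies in $R$ and is the same in both theories. By
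\eqref{rest}, the two-point series are known, and so is
\[
  \kappa=-\frac{3x}{2x'}=\frac{3i}{2}\cdot\frac{1+q}{1-q}.
\]
Hence all degree zero series are known, and the two theories have the same product on
$H\otimes R$.

We induct on $d$, and then on the number $n$ of insertions. Let $d>0$ and $n\ge3$. For
$\delta\in\{\alpha,\gamma\}$, apply (P3) to $\delta,a,b,c$ with $n-3$ further
insertions, exchanging $a$ with $b$. A factor can have degree $d$ and $n$ insertions only
when the other factor has degree zero and three insertions. So, modulo known values,
\[
  \GS{\delta\circ a,b,c,\dots}{d}+\GS{\delta,a,b\circ c,\dots}{d}
  \equiv\GS{a,\delta\circ b,c,\dots}{d}+\GS{\delta,b,a\circ c,\dots}{d}.
\]
The second term on each side is known by (P2). Thus a factor $\delta$ may be moved from
the first insertion to the second.

By \eqref{table}, every class of degree $k\ge2$ is an $R$-linear combination of classes
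$\delta\circ a$ with $\deg a=k-1$. We may therefore lower the degree of the first
insertion until it is $1$, $\alpha$ or $\gamma$, and then remove it by (P2).
\end{proof}

On $X$ the formula for $\kappa$ reads $\kappa=-\frac32\tan(u/2)$. This recovers the
degree zero invariants that \cite{W} obtains from the integral of Faber and
Pandharipande.

\section{The crepant resolution conjecture}\label{crc}

The conjecture originates with Ruan, and we use the genus zero formulation of Bryan and
Graber~\cite{BG}. Since Wise's proof, Nesterov has established the three-point case for
Hilbert schemes of any number of points on a toric del Pezzo surface, using two
wall-crossings and the correspondence between Gromov--Witten theory and stable
pairs~\cite{N1}. He has also treated the exceptional curve classes for every projective
surface~\cite{N2}. For our pair it is enough to check the hypotheses of
Proposition~\ref{unique} on $Y$.

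\subsection{The Hilbert scheme}

We recall some classical geometry; see \cite[Section~2.1]{G}. The map $Y\to S$ is an
isomorphism off $\Delta$. Its exceptional divisor $\iota:\cE\to Y$ is a $\PP^1$-bundle
over $\Delta$, and we write $\beta_1$ for the class of a fiber. The variety $Y$ is also a
$\PP^2$-bundle over the dual plane, with fiber $\Sym^2\Lambda$ over a line $\Lambda$. We
write $\beta_2$ for the class of a line in such a fiber. The effective curve classes are
the nonnegative integral combinations of $\beta_1$ and $\beta_2$, and
\[
  \alpha\cdot\beta_1=0,\quad\alpha\cdot\beta_2=1,\quad
  \cE\cdot\beta_1=-2,\quad\cE\cdot\beta_2=2,\quad c_1(Y)=3\alpha .
\]

Define $L:H\to H^*(Y)$ to be pull-back from $S$ on the untwisted sector, and put
$L(\gamma_j)=\frac i2\iota_*(h^j)$. The projection formula gives $L(ab)=L(a)L(b)$ for
untwisted $a$. The images of the two sectors are orthogonal, because a class pulled back
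from $\Delta$ has integral zero on $\cE$. Moreover
\[
  \int_YL(\gamma_j)L(\gamma_k)=\Bigl(\frac i2\Bigr)^2(-2)\int_{\PP^2}h^{j+k}
  =(\gamma_j,\gamma_k).
\]
So $L$ preserves the grading and the pairing. Both spaces have dimension nine, so $L$ is
an isomorphism. When $d>0$ or $n\ge3$, put
\[
  \GS{\phi_1,\dots,\phi_n}{d}^Y=\sum_{k\ge-d}
  \GW{L\phi_1,\dots,L\phi_n}{d(\beta_1+\beta_2)+k\beta_1}^Y\,q^k\ \in\ \CC((q)).
\]

\begin{theorem}\label{crc-precise}
Each series $\GS{\phi_1,\dots,\phi_n}{d}^Y$ is the expansion of a rational function in
$R$. Under $q=-e^{-iu}$ this function becomes the series $\GS{\phi_1,\dots,\phi_n}{d}$
of $X$. In particular, its value at $q=-1$ is $\GW{\phi_1,\dots,\phi_n}{d}$.
\end{theorem}

This is Theorem~\ref{main2}. In the conventions of \cite{BG}, the basis of $H_2(Y)$ is
$\beta_2-\beta_1,\ \beta_1$ and the root of unity is $-1$. The unstable terms, with $d=0$
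and $n<3$, are excluded there as well.

\subsection{Verification of the conjecture}

\paragraph{The formal properties.}
Give $\CC((q))$ the derivation $-iq\,d/dq$. The divisor $L(\gamma)=\frac i2\cE$ has
degree $-ik$ on $d(\beta_1+\beta_2)+k\beta_1$. So (P1)--(P3) are the usual dimension,
unit, divisor and WDVV axioms for $Y$. In (P4), the classical triple intersection is
$\int_YL(ab)L(c)=(ab,c)$. In every other term the curve maps to a point of $S$ and the
marking carrying $a$ can be forgotten, so the term vanishes as it did on $X$. Thus the
series of $Y$ form a theory.

\paragraph{The invariant $[B,P]$.}
Represent $L(P)$ by a general point $p+p'$, and $L(B)$ by the subschemes whose support
contains a general point $r$. A stable map of degree one through $p+p'$ has exactly one
component that is not contracted in $S$, and this component does not map into $\Delta$.
Pulling back $\PP^2\times\PP^2\to S$ to it and normalizing gives a smooth cover of degree
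one. If the map also satisfies the condition at $r$, this cover is one of the two found
in Lemma~\ref{lines}. The images of both avoid $\Delta$. Off $\Delta$ the targets $X$ and
$Y$ coincide, and so do their stable maps and obstruction theories. We therefore get the
same two maps, each contributing $1$. Both have $k=0$, since they miss $\cE$. Hence
$[B,P]=2$ on $Y$.

\paragraph{The series $x$.}
Write $x=\sum x_kq^k$. Proposition~\ref{oscillator} says that $x_0=2$, and that
$(1-k^2)x_k=0$ for $k\ne0$. So $x=x_{-1}q^{-1}+2+x_1q$. Equation \eqref{energy} becomes
\[
  -(x_1q-x_{-1}q^{-1})^2=4-(x_1q+x_{-1}q^{-1})^2,
\]
that is, $x_{-1}x_1=1$.

The coefficient $x_{-1}$ is an invariant of class $\beta_2$. The stable maps of this
class are the lines in the planes $\Sym^2\Lambda$. They are unobstructed, because these
planes have trivial normal bundle. The lines through a given point of $Y$ sweep out its
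plane once, so
\[
  x_{-1}=\int_{\Sym^2\Lambda}A=\frac12\int_{\Lambda\times\Lambda}2h_1h_2=1 .
\]
Therefore $x=q^{-1}+2+q$. Proposition~\ref{unique} now applies to the theories of $X$ and
$Y$, and proves Theorem~\ref{crc-precise}.\qed

\begin{thebibliography}{99}

\bibitem{AGV} D.~Abramovich, T.~Graber and A.~Vistoli.
Gromov--Witten theory of Deligne--Mumford stacks.
\emph{Amer. J. Math.} 130 (2008), 1337--1398.

\bibitem{AV} D.~Abramovich and A.~Vistoli.
Compactifying the space of stable maps.
\emph{J. Amer. Math. Soc.} 15 (2002), 27--75.

\bibitem{BF} K.~Behrend and B.~Fantechi.
The intrinsic normal cone.
\emph{Invent. Math.} 128 (1997), 45--88.

\bibitem{BG} J.~Bryan and T.~Graber.
The crepant resolution conjecture.
arXiv:math/0610129.

\bibitem{BGP} J.~Bryan, T.~Graber and R.~Pandharipande.
The orbifold quantum cohomology of $\CC^2/\mathbf Z_3$ and Hurwitz--Hodge integrals.
arXiv:math/0510335.

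\bibitem{FP} C.~Faber and R.~Pandharipande.
Logarithmic series and Hodge integrals in the tautological ring
(with an appendix by D.~Zagier).
arXiv:math/0002112.

\bibitem{Gi} W.~D.~Gillam.
The crepant resolution conjecture for 3-dimensional flags modulo an involution.
arXiv:0708.0842.

\bibitem{G} T.~Graber.
Enumerative geometry of hyperelliptic plane curves.
arXiv:math/9808084.

\bibitem{K} S.~Kleiman.
The transversality of a general translate.
\emph{Compositio Math.} 28 (1974), 287--297.

\bibitem{KM} M.~Kontsevich and Yu.~Manin.
Gromov--Witten classes, quantum cohomology, and enumerative geometry.
\emph{Comm. Math. Phys.} 164 (1994), 525--562.

\bibitem{N1} D.~Nesterov.
Gromov--Witten/Hurwitz wall-crossing.
arXiv:2208.00889.

\bibitem{N2} D.~Nesterov.
On the Hilbert--Chow crepant resolution conjecture.
arXiv:2601.03036.

\bibitem{Ro} S.~Rose.
Counting hyperelliptic curves on an Abelian surface with quasi-modular forms.
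arXiv:1202.2094.

\bibitem{W} J.~Wise.
The genus zero Gromov--Witten invariants of $[\Sym^2\PP^2]$.
arXiv:math/0702219.

\bibitem{W2} J.~Wise.
A hyperelliptic Hodge integral.
arXiv:0807.3964.

\end{thebibliography}

\end{document}
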